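# Singularly perturbed Neumann problems with potentials: the whole range of exponents

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper deals with positive solutions of
$$
\begin{cases}-\varepsilon^2\operatorname{div}(J(x)\nabla u)+V(x)u=u^p&\text{in }\Omega,\\ \partial u/\partial\nu=0&\text{on }\partial\Omega.\end{cases}\tag{1.1}
$$
Here $\Omega\subset\mathbb R^N$, $N\ge3$, is a smooth bounded domain with outer normal $\nu$, and $p>1$ is arbitrary. We put $p_*=\frac{N+2}{N-2}$ and assume throughout:

**(JV)** $J$ and $V$ are positive functions in $C^2(\overline\Omega)$.

For $J\equiv V\equiv1$ and $p<p_*$, boundary spikes are located by the mean curvature $H$ of $\partial\Omega$; see Ni and Takagi [NT] and Li [L]. Pomponio [P] found that, in the presence of potentials, this role passes to
$$
\Gamma(Q)=V(Q)^{\frac{p+1}{p-1}-\frac N2}J(Q)^{\frac N2},\qquad Q\in\partial\Omega .
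$$
His main theorem gives, for $p<p_*$ and all small $\varepsilon$, a spike at each non-degenerate critical point and each isolated strict local extremum of $\Gamma$. Interior spikes were treated in [PS]. For general subcritical nonlinearities in the whole space, see [BT].

For $p=p_*$ and $J\equiv V\equiv1$, existence goes back to [AM, W], and the location of boundary bubbles was studied in [APY, R1, GL]. Obstructions to interior bubbles were found in [CNY, R2, E]. Least energy solutions with a weight in the nonlinearity were considered in [CW].

For which exponents does Pomponio's theorem hold, and what replaces it when it fails?

We say that solutions $u_\varepsilon$ *concentrate at* $Q_0\in\partial\Omega$ if, as measures on $\overline\Omega$,
$$
\varepsilon^{-N}u_\varepsilon^{p+1}\,dx\rightharpoonup m\,\boldsymbol\delta_{Q_0}\qquad\text{for some mass }m\in(0,\infty).
$$
We call $Q_0$ a *concentration point* if this happens along some sequence $\varepsilon\to0$. The solutions of [P] concentrate in this sense. The definition places no restriction on the number or the shape of the peaks.

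Besides $\Gamma$, we need two functions on $\partial\Omega$:
$$
a=\frac{\partial_\nu J}{J},\qquad \Lambda=a+\frac{2(N-1)}{N+1}H .
$$
The mean curvature is normalized so that $H=1$ for the unit ball. Our main result is the following.

**Theorem 1.1.** *Let $Q_0$ be a non-degenerate critical point of $\Gamma$.*

*(a) If $p\ne p_*$, then $Q_0$ is a concentration point if and only if $p<p_*$.*

*(b) If $p=p_*$ and $a(Q_0)\ne0$, then $Q_0$ is a concentration point if and only if at least one of the following holds:*

- *(i) $\Lambda(Q_0)>0$;*
- *(ii) $a(Q_0)>0$;*
- *(iii) $Q_0$ is not a local minimum of $\Gamma$, and either $N\le4$ or $\Lambda(Q_0)=0$.*

*In each affirmative case, the concentrating solutions exist for all small $\varepsilon$.*

The existence statement in (a) is Pomponio's, and we only quote it. The conditions in (b) correspond to three different kinds of solutions:

- in (i), half a bubble centered on $\partial\Omega$;
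- in (ii), a whole interior bubble which approaches $\partial\Omega$;
- in (iii), a cluster of half bubbles which sustain one another.

Our second result allows degenerate points. We call a critical point of $\Gamma$ *stable* if it has arbitrarily small neighborhoods on which the Brouwer degree of $\nabla\Gamma$ is defined and nonzero. Non-degenerate critical points are stable, and so are local extrema which are isolated as critical points.

**Theorem 1.2.** *Let $p=p_*$ and $Q_0\in\partial\Omega$.*

*(a) Let $Q_0$ be a stable critical point of $\Gamma$. If $\Lambda(Q_0)>0$, respectively $a(Q_0)>0$, then (1.1) has solutions for all small $\varepsilon$ which concentrate at $Q_0$ with mass $\frac12S\Gamma(Q_0)$, respectively $S\Gamma(Q_0)$. The constant $S$ is defined below.*

*(b) If $\nabla\Gamma(Q_0)\neq0$, or if $N\ge5$, $a(Q_0)<0$ and $\Lambda(Q_0)<0$, then $Q_0$ is not a concentration point.*

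**Example 1.3.** Let $\Omega$ be the unit ball, $V\equiv1$ and $J=\exp(x_1-2|x|^2)$. Then $a<0$ and $\Lambda<0$, and the only critical points of $\Gamma$ are a non-degenerate minimum and a non-degenerate maximum. For $p<p_*$ both are concentration points. For $p=p_*$, only the maximum is one if $N=3,4$, and neither is if $N\ge5$.

The hypotheses of Theorem 1.1(b) are the usual Morse conditions on a manifold with boundary. We do not classify all points which violate them, and we do not treat families of infinite mass.

The closest earlier results concern different limits or equations. Manna and Pistoia [MP] met a combination of $H$ and the normal derivative of a weight, for fixed $\varepsilon$ and $p\to p_*$. Ahmedou and Ben Ayed [AB] studied boundary clusters for the Nirenberg problem on half spheres. Wei and Yan [WY] constructed interacting bubbles for critical Schrödinger equations. From [DRW] we take the idea of combining reflection, pointwise bounds and Pohozaev identities, and from [B] the treatment of interactions.

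Section 2 contains the blow-up estimates. Sections 3 and 4 carry out a Liapunov–Schmidt reduction, and Section 5 studies the reduced problem. Section 6 proves non-existence, and Section 7 completes the proofs.

**Notation**

- $\gamma=\frac{N-2}2$ and $q_*=\frac{2N}{N+2}$.
- $U=\alpha(1+|x|^2)^{-\gamma}$, with $\alpha=(N(N-2))^{\gamma/2}$, solves $-\Delta U=U^{p_*}$. We set $U^\delta=\delta^{-\gamma}U(\cdot/\delta)$.
- $S=\int_{\mathbb R^N}|\nabla U|^2=\int_{\mathbb R^N}U^{p_*+1}$ and $c_N=\alpha\int_{\mathbb R^N}U^{p_*}=(N-2)|\mathbb S^{N-1}|\alpha^2$.
- $G_\kappa$, $\kappa\geq0$, is the decaying radial solution of $\Delta G=\kappa^2G$ in $\mathbb R^N\setminus\{0\}$ with $G\sim|x|^{-2\gamma}$ at $0$.
- $\chi\ge0$ is a smooth radial cut-off, supported in $B_1$ and equal to $1$ on $B_{1/2}$.
- $b(Q)$ is the gradient of $\log J|_{\partial\Omega}$, and $\mathsf B$ is its Hessian at a critical point.
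- Asymptotic statements refer to arbitrary sequences, whose index is omitted, and we pass to subsequences freely. They are therefore uniform on the parameter sets used later.

## 2. Preliminary estimates

**Lemma 2.1.** *If $Q_0$ is a concentration point, then $p\le p_*$ and $\nabla\Gamma(Q_0)=0$. If $p=p_*$, then also $\varepsilon^{-N}\int u_\varepsilon^2\to0$.*

**Proof.** Test (1.1) with $\varphi u_\varepsilon$, for smooth $\varphi$. This gives $\varepsilon^{2-N}J|\nabla u_\varepsilon|^2\rightharpoonup m_1\boldsymbol\delta_{Q_0}$ and $\varepsilon^{-N}Vu_\varepsilon^2\rightharpoonup m_2\boldsymbol\delta_{Q_0}$, with $m_1+m_2=m$.

Now test with $X\cdot\nabla u_\varepsilon$, where $X$ is tangent to $\partial\Omega$, so that no boundary term arises. A field with $X(Q_0)=0$ and $DX(Q_0)=I$ gives $m_1=N(\frac12-\frac1{p+1})m$. Hence $p\le p_*$, and $m_2=0$ if $p=p_*$.

The tangential Fermi coordinate fields at $Q_0$ have skew-symmetric derivative there. They show that $m_1\nabla\log J+m_2\nabla\log V$ has no tangential part at $Q_0$. This tangential part equals $\frac{p-1}{p+1}m\nabla\log\Gamma(Q_0)$. ∎

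From now on $p=p_*$, so that $\Gamma=J^{N/2}$. For $Q\in\partial\Omega$ near $Q_0$, put $\mu=\varepsilon\sqrt{J(Q)/V(Q)}$ and $u_\varepsilon=(\varepsilon^2J(Q))^{\gamma/2}u$. Then $\varepsilon^{-N}u_\varepsilon^{p+1}=\Gamma(Q)u^{p+1}$. Positive solutions correspond to nonzero critical points of
$$
f(u)=\frac12\|u\|^2-\frac1{p+1}\int_\Omega u_+^{p+1},\qquad \|u\|^2=\int_\Omega\frac{J}{J(Q)}|\nabla u|^2+\frac{V}{\mu^2V(Q)}u^2 .
$$

We use Fermi coordinates $x=(y,t)$ at $Q$. Thus $t$ is the distance from $\partial\Omega$, and $y$ are normal coordinates of $\partial\Omega$ depending smoothly on $Q$. The metric $g$ is block diagonal, and its tangential block is $I-2t\,\mathrm{II}+O(|x|^2)$, with $\operatorname{tr}\mathrm{II}=(N-1)H(Q)$.

Extend all functions evenly in $t$ to a small fixed ball $B_{5r_0}$. There the equation reads $E=0$, where
$$
E=-\operatorname{div}(A\nabla u)+\mu^{-2}Wu-Ku_+^p,
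$$
$$
K=\sqrt{\det g},\qquad A=\frac{JK}{J(Q)}g^{-1},\qquad W=\frac{VK}{V(Q)} .
$$
The coefficients are $C^2$ functions of $(y,|t|)$. We have $A(0)=I$, $K(0)=W(0)=1$, $\partial_{y_j}A(0)=b_j(Q)I$ and $\nabla_yK(0)=0$. Set
$$
\mathcal L[u]=\tfrac12A\nabla u\cdot\nabla u-\tfrac{K}{p+1}u_+^{p+1},\qquad \tilde{\mathcal L}=\mathcal L+\tfrac{W}{2\mu^2}u^2,\qquad e[u]=|\nabla u|^2+|u|^{p+1}.
$$
In $\partial_x\mathcal L[u]$, the derivative acts only on the coefficients. We write $\mathcal L_1[u]$ for $\partial_t\mathcal L[u]$ with coefficients frozen at $(0,0^+)$.

Let $D_zu=\gamma u+(x-z)\cdot\nabla u$. Integration by parts on a ball $\mathcal B$ with outer normal $n$ gives the Pohozaev identities
$$
-\int_{\mathcal B}E\,\nabla u=\int_{\mathcal B}\Big(\partial_x\mathcal L[u]+\frac{\nabla W}{2\mu^2}u^2\Big)+\int_{\partial\mathcal B}\big((A\nabla u\cdot n)\nabla u-\tilde{\mathcal L}\,n\big),\tag{2.1}
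$$
$$
\begin{aligned}-\int_{\mathcal B}E\,D_zu={}&\int_{\mathcal B}\Big((x-z)\cdot\partial_x\mathcal L[u]+\frac{2W+(x-z)\cdot\nabla W}{2\mu^2}u^2\Big)\\&+\int_{\partial\mathcal B}\big((A\nabla u\cdot n)D_zu-\tilde{\mathcal L}\,(x-z)\cdot n\big).\end{aligned}\tag{2.2}
$$
We take $r_0$ so small that $2W+(x-z)\cdot\nabla W\ge1$ for $x,z\in B_{5r_0}$.

Let $F(x)=\frac S{2N}\operatorname{tr}A(x)-\frac S{p+1}K(x)$. This is the integral of $\mathcal L[U]$ with coefficients frozen at $x$. Let also $T(\delta,r)=\int_{B_r}|t||\nabla U^\delta|^2$. For $r\ge2\delta$ we have $T\asymp\delta$ if $N\ge4$, and $T\asymp\delta\log(r/\delta)$ if $N=3$.

**Lemma 2.2.** *We have $\nabla_yF(0)=\frac S2b(Q)$ and $\partial_tF(0^+)=\int\mathcal L_1[U]=-\frac S2a(Q)$. If $b(Q)=0$, then $D_y^2F(0)=\frac S2\mathsf B$. Moreover, for $r\ge2\delta$,*
$$
\int_{B_r}|t|\,\mathcal L_1[U^\delta]=-\tfrac12\Lambda(Q)T(\delta,r)+O\big(r(\delta/r)^{2\gamma}\big),\tag{2.3}
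$$
*and the remainder obeys the same bound after applying $\delta\partial_\delta$.*

**Proof.** Regard $F$ as a function of $j=J/J(Q)$ and $g$. Its differential at $(1,I)$ is
$$
\tfrac S2\,dj+S\big(\tfrac14-\tfrac1{2N}-\tfrac{N-2}{4N}\big)\operatorname{tr}dg=\tfrac S2\,dj .
$$
This proves the assertions on $F$. Next,
$$
\mathcal L_1[u]=-\tfrac{a+(N-1)H}{2}|\nabla u|^2+\mathrm{II}(\nabla_yu,\nabla_yu)+\tfrac{(N-1)H}{p+1}u_+^{p+1}.
$$
On the unit sphere, $\int|t|y_iy_j=\frac{\delta_{ij}}{N+1}\int|t|$. Also
$$
\tfrac1{p+1}\int_{B_r}|t|(U^\delta)^{p+1}=\tfrac{N-3}{2(N+1)}T(\delta,r)+O\big(r(\delta/r)^{2\gamma}\big).
$$
For $N=3$ this holds because the left side is $O(\delta)$. For $N\ge4$ it follows, after estimating the tails, from
$$
\int_0^\infty\frac{s^{N+2}\,ds}{(1+s^2)^N}=\frac{N+1}{N-3}\int_0^\infty\frac{s^{N}\,ds}{(1+s^2)^N}.
$$
Adding the terms gives (2.3). The bounds on the integrands are unchanged by $\delta\partial_\delta$. ∎

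A sequence of configurations $(x_i,\delta_i)_{i\le k}$, with $x_i=(y_i,t_i)$, is called *admissible* if it is invariant under $t\mapsto-t$ and
$$
x_i\to0,\qquad\delta:=\max\delta_i=o(\mu),\qquad\eta:=\sum_{i<j}\eta_{ij}\to0,
$$
where
$$
\eta_{ij}=\Big(\frac{\delta_i}{\delta_j}+\frac{\delta_j}{\delta_i}+\frac{|x_i-x_j|^2}{\delta_i\delta_j}\Big)^{-\gamma}.
$$
In particular, either $t_i=0$ or $|t_i|/\delta_i\to\infty$. We write
$$
U_i=U^{\delta_i}(\cdot-x_i),\quad\zeta_i=\delta_i\partial_{\delta_i}U_i,\quad\rho_i=\delta_i+|x-x_i|,\quad\rho=\min\rho_i,\quad e_i=\delta_i^{2\gamma}\rho_i^{2-2N},
$$
$$
\sigma_0=\sum U_i,\qquad\sigma=\sum\chi\Big(\frac{x-x_i}\mu\Big)U_i,\qquad R=\sigma_0^p-\sum U_i^p .
$$
The even function $\sigma$ is also regarded as a function on $\Omega$. Note that $|\zeta_i|\le CU_i$ and $e[U_i]+e[\zeta_i]\le Ce_i$.

We shall use the classical interaction estimates in $\mathbb R^N$ (see [B]):
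$$
\begin{gathered}\int\big(\sqrt{e_ie_j}+U_i^pU_j\big)\le C\eta\quad(i\ne j),\qquad\|R\|_{q_*}^2=o(\eta),\\ \int R\,\zeta_i=c_N\sum_{j\ne i}\delta_i\partial_{\delta_i}\eta_{ij}+o(\eta).\end{gathered}\tag{2.4}
$$

Put $M=\mu^{-2}\int_{B_\mu}(U^\delta)^2$. It has order $\delta/\mu$ if $N=3$, $(\delta/\mu)^2\log(\mu/\delta)$ if $N=4$, and $(\delta/\mu)^2$ if $N\ge5$. Hence
$$
M\to0,\qquad(\delta/\mu)^{2\gamma}\le CM,\qquad\delta^2+\delta^{2\gamma}+\int_{B_{4r_0}}\rho_i^2e_i=o(M).\tag{2.5}
$$

If $t_i\ne0$, the quotient $(|t|-|t-t_i|)/|t_i|$ is bounded by $1$, and tends to $1$ where $|x-x_i|=O(\delta_i)$. So Lemma 2.2 gives, for every $i$ and for $r/\delta_i\to\infty$,
$$
\int_{B_r(x_i)}|t|\mathcal L_1[U_i]=-\tfrac\Lambda2T(\delta_i,r)-\big(\tfrac{aS}2+o(1)\big)|t_i|+O\big(r(\delta_i/r)^{2\gamma}\big).\tag{2.6}
$$

We call $u$ a *bubbling sequence* if $\|u-\sigma\|\to0$ for some admissible configuration, and $f'(u)[\varphi]=\frac12\int E\varphi\,dx$ for all $\varphi\in H^1(\Omega)$, where $E$ is even and
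$$
|E|\le o(1)\sum\delta_i^{-\gamma-2}\mathbf 1_{B_{\delta_i}(x_i)}.
$$
By elliptic regularity each such $u$ belongs to $W^{2,q}$ for all $q<\infty$, so (2.1) and (2.2) apply.

**Lemma 2.3.** *Solutions concentrating at $Q_0$ have a bubbling subsequence, with $Q=Q_0$ and $E=0$.*

**Proof.** The function $\tilde u=\mu^\gamma u(\mu\,\cdot)$ is bounded in $L^{p+1}(\Omega/\mu)$, and tends to $0$ in $L^2$ by Lemma 2.1. Choose $q\in(1,q_*)$ with $p+q-1\ge2$. Testing the equation with $\tilde u^{q-1}$ gives $\int\tilde u^q\le C\int\tilde u^{p+q-1}\le C$. By interpolation, $\|\mu^{-2}u\|_{q_*}=\|\tilde u\|_{q_*}\to0$.

All the energy concentrates at $Q_0$. Therefore $v=\chi(x/4r_0)u\ge0$ is bounded in $D^{1,2}(\mathbb R^N)$, and $\Delta v+v^p\to0$ in the dual space. For such a sequence, Struwe's theorem [S, BC] provides finitely many bubbles with $\|\nabla(v-\sum U_i)\|_2\to0$ and $\eta\to0$.

There is at least one bubble, and $x_i\to0$. The bubbles are unique up to order and to errors $o(1)$ in $D^{1,2}$. Since $v$ is even, they can be chosen symmetrically. Finally $\delta^2\le C\int u^2=o(\mu^2)$. ∎

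**Lemma 2.4.** *A bubbling sequence satisfies, in $B_{4r_0}$,*
$$
(1+\rho^2/\mu^2)|u|+\rho|\nabla u|\le C\rho^{-\gamma}\min\{1,\delta/\rho\}^\gamma.\tag{2.7}
$$

**Proof.** We first work in $\Omega$. We regard the $x_i$ with $t_i\ge0$ as points of $\overline\Omega$, and define $\rho_i$ and $U_i$ by the Euclidean distance. This changes $\rho$ and $\sum U_i$ only by bounded factors.

Rescale $\Omega\cap B_{\rho(x)/2}(x)$ to unit size. On this set each $U_i$ is comparable to $U_i(x)\le C\rho(x)^{-\gamma}$. So the rescaled $u$ is a bounded function plus $o(1)$ in $L^{p+1}$. The function $|u|$ is a subsolution of the equation without the $\mu^{-2}$ term. The Brezis–Kato and Moser estimates therefore give $|u|\le C\sum U_i+o(\rho^{-\gamma})$. Consequently
$$
|u|\le C\rho^{-\gamma},\qquad|u|^p+|E|\le C\sum U_i^p+o(1)\rho^{-2}|u| .
$$

The Neumann Green function decreases when $\mu$ decreases, so it is at most $C|x-x'|^{2-N}$. Take $\theta=(N+1)/p\in(\gamma,2\gamma)$. The Newtonian potential of $U_i^p$ is $CU_i\le C\delta^{\theta-\gamma}\rho^{-\theta}$, and that of $\rho_i^{-2-\theta}$ is at most $C\rho_i^{-\theta}$. Green's formula gives
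$$
\sup\rho^\theta|u|\le C\delta^{\theta-\gamma}+o(1)\sup\rho^\theta|u| .
$$
It follows that
$$
|u|^p+|E|\le C\delta^{\gamma-N}\sum_i\omega\big(|x-x_i|/\delta\big),\qquad\omega(s)=\min\{s^{-\gamma-2},s^{-N-1}\}.\tag{2.8}
$$
The function $\omega(|x|)$ is radial and integrable. Green's formula and Newton's theorem now give $|u|\le C\delta^\gamma\sum|x-x_i|^{-2\gamma}$. Thus $|u|$ is bounded by the right side of (2.7).

Finally, in the chart, rescale a ball of radius $c\rho(x)$ about $x$ and divide $u$ by that bound. We obtain a bounded $w$ with $-\operatorname{div}(A\nabla w)+\kappa^2Ww=O(1)$, where $\kappa=c\rho(x)/\mu$. Comparison with $C_1\kappa^{-2}+C_2|\cdot-x'|^2$ gives $\kappa^2|w(x')|\le C$ in a smaller ball. The gradient bound then follows from $W^{2,q}$ estimates. ∎

**Lemma 2.5.** *Let $u$ be a bubbling sequence and fix $i$. Suppose that $\delta/s\to0$, $s/\mu\to\kappa<\infty$, $(x_j-x_i)/s\to\xi_j\in\mathbb R^N\cup\{\infty\}$ and $(\delta_j/\delta)^\gamma\to m_j$. Then*
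$$
\delta^{-\gamma}s^{2\gamma}u(x_i+s\,\cdot)\to\alpha\sum_{\xi_j\ne\infty}m_jG_\kappa(\cdot-\xi_j)
$$
*in $C^1_{\rm loc}$ away from the poles.*

**Proof.** The function $Ku_+^p+E-\sum U_j^p$ tends to $0$ in $L^{q_*}$. By Hölder's inequality, its $L^1$ norm on $\{\rho\le L\delta\}$ is $o(\delta^\gamma)$ for each fixed $L$. By (2.8), its $L^1$ norm elsewhere is at most $C\delta^\gamma/L$.

The right side of the rescaled equation therefore converges to $(\int U^p)\sum m_j\boldsymbol\delta_{\xi_j}$. Estimate (2.7) allows us to pass to the limit, and shows that the limit decays at infinity. This identifies it. ∎

Suppose that $\delta_1=\delta$. Then $\int u^2\ge c\int U_1^2$ on each annulus $\{s<|x-x_1|<2s\}$ with $\delta\le s\le\mu$. This follows from Lemma 2.5 if $s/\delta\to\infty$, and from $\|u-\sigma\|\to0$ otherwise. Together with (2.7), it gives
$$
\mu^{-2}\int_{B_{r_0}}u^2\asymp M,\qquad\|\mu^{-2}u\|_{q_*}^2\le CM,\qquad\|\rho\nabla u\|_2^2+\|\rho u_+^p\|_{q_*}^2=o(M),\tag{2.9}
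$$
where the norms are taken on $B_{4r_0}$.

## 3. Invertibility of the linearized operator

The kernel of $\Delta+pU^{p-1}$ in $D^{1,2}(\mathbb R^N)$ is spanned by $Y_0=D_0U$ and $Y_l=\partial_lU$, $1\le l\le N$; see [BE]. Put
$$
Z_{il}=\delta_i^{-\gamma-2}(\chi Y_l)\big((x-x_i)/\delta_i\big).
$$
Let $\mathcal Z$ be the space of even functions $E=\sum c_{il}Z_{il}$. They act on $H^1(\Omega)$ by $\varphi\mapsto\frac12\int E\varphi\,dx$. We denote dual norms by $\|\cdot\|_*$.

**Lemma 3.1.** *Along an admissible sequence we eventually have, for all $\varphi\in H^1(\Omega)$ and $E\in\mathcal Z$,*
$$
\|\varphi\|+\sum|c_{il}|\le C\Big(\|f''(\sigma)\varphi-E\|_*+\sum\Big|\int\varphi Z_{il}\Big|\Big).
$$
*Likewise, $\|\nabla\varphi\|_2\le C\|\Delta\varphi+p\sigma_0^{p-1}\varphi\|_*$ whenever $\varphi$ is orthogonal in $D^{1,2}(\mathbb R^N)$ to all $\zeta_i$ and $\partial_lU_i$.*

**Proof.** Suppose that the left side equals $1$ while the right side tends to $0$. Rescale at $(x_i,\delta_i)$. Since $\eta\to0$ and $\delta_i=o(\mu)$, the weak limit $\varphi_i\in D^{1,2}$ solves
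$$
-\Delta\varphi_i-pU^{p-1}\varphi_i=\sum_l(\lim c_{il})\chi Y_l .
$$
The matrix $(\int\chi Y_lY_{l'})$ is positive definite, so testing with the $Y_l$ gives $c_{il}\to0$. The orthogonality conditions then give $\varphi_i=0$.

Hence $\int\sigma^{p-1}\varphi^2\le C\sum\int U_i^{p-1}\varphi^2\to0$. Testing with $\varphi$ yields $\|\varphi\|\to0$, a contradiction. The second statement has the same proof. ∎

## 4. Reduction to finite dimension

An admissible configuration is called *$r$-separated* if
$$
\delta_i\asymp\delta=o(r),\qquad r\le C\mu,\qquad|x_i-x_j|\ge3r\quad(i\ne j).
$$
In this case we put $\mathcal B_i=B_r(x_i)$.

**Lemma 4.1.** *For separated configurations and small $\varepsilon$, there is a unique pair $(u,E)\in H^1(\Omega)\times\mathcal Z$ near $(\sigma,0)$ such that*
$$
f'(u)=E,\qquad\int(u-U_i)Z_{il}=0\quad\text{for all }i,l.
$$
*It depends continuously on the parameters, forms a bubbling sequence, and satisfies*
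$$
\|u-\sigma\|^2\le C\Big(M+\eta+\sum|x_i|^2\Big).\tag{4.1}
$$
*Define*
$$
P_i=-\int_{\mathcal B_i}E\,\nabla u,\qquad P_i^0=-\int_{\mathcal B_i}E\,D_{x_i}u,
$$
*and let $P_i'$ be the $y$-part of $P_i$. If all $P_i$ and $P_i^0$ vanish, then $u$ is a positive solution. If $Q$ is fixed and all $t_i=0$, then $\mathcal A=2f(u)$ is a $C^1$ function of $(y_i,\delta_i)$, and*
$$
\nabla_{y_i}\mathcal A=P_i',\qquad\delta_i\partial_{\delta_i}\mathcal A=P_i^0.\tag{4.2}
$$

**Proof.** We have $\Delta\sigma_0+\sigma_0^p=R$ and $\|\nabla(\sigma-\sigma_0)\|_2^2+\mu^{-2}\|\sigma\|_2^2\le CM$. Also $|A-I|+|K-1|\le C|x|$. By (2.4) and (2.5), $\|f'(\sigma)\|_*^2$ is bounded by the right side of (4.1). Moreover $\int(\sigma-U_i)Z_{il}=O(\eta)$.

By symmetry, the constraints amount to $\dim\mathcal Z$ equations. The linearization at $(\sigma,0)$ is thus Fredholm of index zero, and it is uniformly invertible by Lemma 3.1. The map $f''$ is uniformly continuous on bounded sets, uniformly in $\varepsilon$. The contraction principle gives $(u,E)$, the bound (4.1), and $c_{il}\to0$. The implicit function theorem gives the dependence on the parameters.

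After rescaling,
$$
(P_i^0,\delta_iP_i)=-\Big(\Big(\int\chi Y_lY_{l'}\Big)+o(1)\Big)(c_{il})_l .
$$
If these vectors vanish, then $E=0$, and $u>0$ by the maximum principle.

Finally, the numbers $\int uZ_{jl}$ do not depend on the parameters. Differentiate them and integrate by parts. This gives
$$
\int Z_{il}\,\partial_{y_i}u=-\int Z_{il}\nabla_yu,\qquad\int Z_{il}\,\delta_i\partial_{\delta_i}u=-\int Z_{il}D_{x_i}u,
$$
while the left sides vanish if $Z_{il}$ is replaced by $Z_{jl}$, $j\ne i$. Since $\partial\mathcal A=\int E\,\partial u$ for each parameter derivative $\partial$, (4.2) follows. ∎

By evenness, the last component of $P_i$ vanishes if $t_i=0$, and two mirror bubbles give equivalent equations.

## 5. The reduced problem

Put $\mathcal I_i(x)=\sum_{j\ne i}(\delta_i\delta_j)^\gamma G_{1/\mu}(x-x_j)$ and
$$
M_i=\begin{cases}\frac{c_N}2\,\delta_i/\mu,&N=3,\\[2pt] \frac{c_N}2(\delta_i/\mu)^2\log(r/\delta),&N=4,\\[2pt] (\delta_i/\mu)^2\int U^2,&N\ge5.\end{cases}
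$$

**Proposition 5.1.** *For $r$-separated configurations,*
$$
P_i=\int_{\mathcal B_i}\partial_x\mathcal L[u]-c_N\nabla\mathcal I_i(x_i)+O(M)+o\big(r^{-1}(\delta/r)^{2\gamma}\big),
$$
$$
P_i^0=(1+o(1))M_i+\mathcal C_i-\gamma c_N\mathcal I_i(x_i)+o\big((\delta/r)^{2\gamma}\big),
$$
*where $\mathcal C_i=\int_{\mathcal B_i}(x-x_i)\cdot\partial_x\mathcal L[u]=O(T(\delta,r))$. Furthermore:*

1. *If $t_i=0$, then $\mathcal C_i=-\frac12(\Lambda(Q)+o(1))T(\delta_i,r)$.*
2. *We have $\int_{\mathcal B_i}\partial_y\mathcal L[u]=\frac S2b(Q)+o(1)$. If $t_i>r$, then $\int_{\mathcal B_i}\partial_t\mathcal L[u]=-\frac S2a(Q)+o(1)$.*
3. *If $b(Q)=0$, $t_i=0$ and $y_i=O(r)$, then $\int_{\mathcal B_i}\partial_y\mathcal L[u]=\frac S2\mathsf By_i+o(r)$.*

**Proof.** We apply (2.1) and (2.2) on $\mathcal B_i$, with $z=x_i$.

*Volume terms.* In $\mathcal B_i$, the quantity $|u-U_i|+\rho_i|\nabla(u-U_i)|$ is $O(U_i)$ by (2.7). It is $o(U_i)$ wherever $\rho_i=o(r)$. This follows from elliptic estimates if $\rho_i=O(\delta)$, and from Lemma 2.5 otherwise.

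We have $\int_{\mathcal B_i}\rho_ie_i\asymp T(\delta,r)$. For fixed $\theta>0$, the region $\rho_i>\theta r$ contributes a vanishing fraction of this integral. Hence, with error $o(T)$, we may replace $u$ by $U_i$ in $\mathcal C_i$ and freeze the coefficients. The term containing $b(Q)$ is odd, so (2.3) gives statement 1. The same argument shows that the $u^2$ volume term in (2.2) is $(1+o(1))M_i$ when $N\ge4$.

Statement 2 follows from Lemma 2.2. For statement 3, freeze the coefficients at $x_i$, at a cost $O(T)=o(r)$. The frozen coefficients are $O(r)$, so the integral equals $\nabla_yF(x_i)+o(r)$. Lemma 2.2 applies again.

*Boundary terms.* Use Lemma 2.5 with $s=r$. In $B_2$ the limit is $w=\beta G_\kappa+w_0$, where $\beta=\alpha m_i$ and $w_0$ is the smooth contribution of the other bubbles. Put $\omega_N=(N-2)|\mathbb S^{N-1}|$.

Divided by $r^{-1}(\delta/r)^{2\gamma}$, the boundary term in (2.1) converges to the corresponding integral for $w$ on $\partial B_1$. That integral does not depend on the radius. Letting the radius tend to $0$, we find the value $-\omega_N\beta\nabla w_0(0)$. This proves the formula for $P_i$.

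If $\kappa=0$, the same argument shows that the boundary term in (2.2), divided by $(\delta/r)^{2\gamma}$, tends to $-\gamma\omega_N\beta w_0(0)$.

If $\kappa>0$ and $N\ge4$, that boundary term and $\mathcal I_i(x_i)$ are both $O((\delta/\mu)^{2\gamma})=o(M_i)$.

If $N=3$, we combine the boundary term with the $u^2$ volume term, which after the same division tends to $\kappa^2\int_{B_1}w^2$. The sum does not depend on the radius. Since $G_\kappa=|x|^{-1}-\kappa+O(|x|)$, it equals $-\frac12\omega_3\beta(w_0(0)-\beta\kappa)$.

In each case we obtain the formula for $P_i^0$. ∎

For the rest of this section, let $Q=Q_0$ be a non-degenerate critical point which is not a local minimum. Assume that $\Lambda(Q_0)\le0$, with equality if $N\ge5$. Define $d\to0$ by
$$
d=\mu\quad(N=3),\qquad d^2\log(1/d)=\mu^2\quad(N=4),\qquad d=\mu^\gamma\quad(N\ge5).
$$
Take $x_i=(dz_i,0)$ and $\delta_i^\gamma=d^{N/2}\tau_i$, where $(z,\tau)$ belongs to the connected open set
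$$
\mathcal O=\{(z,\tau):z_1,\dots,z_k\in\mathbb R^{N-1}\text{ distinct},\ \tau_1,\dots,\tau_k>0\}.
$$
On compact subsets of $\mathcal O$, these configurations are $cd$-separated.

Let $\hat{\mathsf B}=\frac S{2c_N}\mathsf B$. Let $G=G_1$ if $N=3$, and $G=G_0$ otherwise. Define
$$
\Phi(z,\tau)=\frac12\sum_i\hat{\mathsf B}z_i\cdot z_i+\sum_i\psi(\tau_i)-\sum_{i<j}\tau_i\tau_jG(z_i-z_j),
$$
where
$$
\psi(\tau)=\begin{cases}\tau^2/2,&N=3,\\ \tau^2/4+h\tau,\quad h=-\Lambda(Q_0)T(1,\infty)/(2c_N)\ge0,&N=4,\\ c_0\tau^{2/\gamma},\quad c_0=\int U^2/(2c_N),&N\ge5.\end{cases}
$$

**Lemma 5.2.** *After subtracting constants, $\mathcal A/(c_Nd^2)\to\Phi$ in $C^1_{\rm loc}(\mathcal O)$.*

**Proof.** Use (4.2) and Proposition 5.1. Here $\delta_i\partial_{\delta_i}=\gamma\tau_i\partial_{\tau_i}$ and $M\asymp(\delta/d)^{2\gamma}\asymp d^2$. Only $\mathcal C_i$ needs comment. For $N=3$ it is $O(d^3|\log d|)$. For $N=4$ it is $c_Nh\tau_id^2+o(d^2)$.

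For $N\ge5$, (4.1) gives $\int_{\mathcal B_i}e[u-U_i]=O(d^2)$, while $\|t\nabla U_i\|_2+\|tU_i^p\|_{q_*}=O(\delta)$. Since $b(Q_0)=0$ and $\Lambda(Q_0)=0$, we get from (2.3)
$$
\mathcal C_i=\int_{\mathcal B_i}|t|\mathcal L_1[U_i]+O(d\delta+d^3)=O(d\delta+d^3)=o(d^2).\qquad∎
$$

**Proposition 5.3.** *There are $k\ge2$ and a compact subset of $\mathcal O$ with the following property. If $\Phi_n\to\Phi$ in $C^1_{\rm loc}(\mathcal O)$, then $\Phi_n$ has a critical point in that subset for all large $n$.*

**Proof for $N\ge5$.** Take $k=2$. Write $z_{1,2}=\bar z\pm\lambda\xi/2$ with $|\xi|=1$, and $\tau_{1,2}^{1/\gamma}=s\lambda e^{\pm\theta}$. Then
$$
\Phi=\hat{\mathsf B}\bar z\cdot\bar z+\lambda^2\big(\tfrac14\hat{\mathsf B}\xi\cdot\xi+2c_0s^2\cosh2\theta\big)-s^{2\gamma}.
$$
Let $-\beta<0$ be an eigenvalue of $\hat{\mathsf B}$. The conditions
$$
\bar z=0,\quad\theta=0,\quad\hat{\mathsf B}\xi=-\beta\xi,\quad8c_0s^2=\beta,\quad2c_0\lambda^2=\gamma s^{2\gamma-2}
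$$
define a sphere of critical points. There the Hessian splits into blocks for $\bar z$, $\theta$, $\xi$ and $(\lambda,s)$. In the last block, $\Phi_{\lambda\lambda}=0$ and $\Phi_{\lambda s}\ne0$. So the kernel of the Hessian is the tangent space of the sphere.

Every $C^1$-small perturbation of a smooth function has a critical point near a compact non-degenerate critical manifold [C, Chapter II, Theorem 6.4]. This proves the claim.

**Proof for $N=3,4$.** Put $h=0$ if $N=3$. We truncate $\Phi$, find a minimax critical point, and show that the truncations are inactive there.

Let $\tilde\psi$ be even, with $\tilde\psi(0)=0$ and $\tilde\psi'=\min\{\tau,\psi'\}$ for $\tau\ge0$. Then, for $\tau\ge0$,
$$
\tau/2\le\tilde\psi'\le\tau,\qquad0\le\tilde\psi-\tfrac12\tau\tilde\psi'\le h\tau,\qquad\tilde\psi'=\psi'\ \text{ if }\tau\ge2h.
$$
Let $\tilde G$ be smooth, radial and nonincreasing, and equal to $G$ where $G\le2$. Note that $-s\tilde G'(s)\ge\tilde G(s)$ where $\tilde G<2$. Write
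$$
\tilde G_{ij}=\tilde G(z_i-z_j),\qquad q(z)=-\tfrac12\sum\hat{\mathsf B}z_i\cdot z_i,\qquad I=\sum_{i<j}\tau_i\tau_j\tilde G_{ij}.
$$
Define $\tilde\Phi=-q+\sum\tilde\psi(\tau_i)-I$ on $\mathbb R^{(N-1)k}\times\mathbb R^k$. Split $z=z^-+z^+$ according to the negative and positive eigenspaces $X^-$, $X^+$ of $\mathsf B$.

*Step 1: compactness.* Consider a Palais–Smale sequence at a level $\mathfrak m$, with $\tau_i\ge-o(1)$. Put $L=1+|z|+|\tau|$. We have
$$
\tilde\psi'(\tau_i)=\sum_{j\ne i}\tilde G_{ij}\tau_j+o(1).\tag{5.1}
$$
If $\tilde G_{ij}\ge2$, this gives $2\tau_j\le\tau_i+o(1)$ and $2\tau_i\le\tau_j+o(1)$, so both tend to $0$. Pairing $\nabla\tilde\Phi$ with $z^+$, $z$ and $\tau$ now gives
$$
|z^+|^2=o(L),\qquad2q\ge I-o(L),\qquad2I=\sum\tau_i\tilde\psi'(\tau_i)+o(L)\ge\tfrac12|\tau|^2-o(L).
$$
The last identity also gives $q\le|\mathfrak m|+h\sqrt k\,|\tau|+o(L)$. So the sequence is bounded, and its limits satisfy
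$$
z^+=0,\qquad|z|^2\le C(|\mathfrak m|+k),\tag{5.2}
$$
with $C$ independent of $k$.

If $\mathfrak m<0$, a limit has $\tau\ne0$, because $\tau=0$ would force $z=0$. Then (5.1) shows that all $\tau_i>0$ and all $\tilde G_{ij}\le1$.

*Step 2: a minimax level.* Choose $z^0\in(X^-)^k$ with $\sum_{j\ne i}G(z_i^0-z_j^0)\le\frac12$ for all $i$. Let $D\ni z^0$ be a closed ball of $(X^-)^k$ centered at $0$, so large that $q>q(z^0)+1$ on $\partial D$. Set
$$
\mathfrak m=\inf_\varphi\max_D\tilde\Phi\circ\varphi,
$$
where $\varphi$ ranges over the continuous maps on $D$ with $\varphi(z)=(z,0)$ on $\partial D$.

By degree theory, each $\varphi(D)$ contains a point with $z^-=z^0$. There $|I|\le|\tau|^2/4\le\sum\tilde\psi(\tau_i)$. Hence $\mathfrak m\ge-q(z^0)$.

On the other hand, take $\varphi(z)=(z,\lambda(z)(1,\dots,1))$, where $\lambda(0)>0$ and $\lambda$ is supported where all $\tilde G_{ij}\ge2$. Then $\tilde\Phi\circ\varphi<0$ on $D$, so $\mathfrak m<0$.

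Let $\mathcal K$ be the set of critical points at level $\mathfrak m$ with $\tau\ge0$. By Step 1 it is a compact subset of $\mathcal O$.

*Step 3: for large $k$, all $\tau_i>2h$ on $\mathcal K$.* Only $N=4$ needs a proof. All constants in this step are independent of $k$.

On $\mathcal K$ the points $z_j$ are at mutual distance at least $1$. The equation for $z_j$ and (5.1) give $|z_j|\le C\tau_j^2$. Suppose that $\tau_i\le2h$ for some $i$. Then
$$
|z_i|\le C,\qquad\sum_{j\ne i}\tau_j|z_j-z_i|^{-2}\le2h.\tag{5.3}
$$

If $\dim X^-\ge2$, take $z^0$ in a square grid of mesh $C\sqrt{\log k}$. Then (5.2) gives $|z|^2\le Ck^2\log k$. So at least $k/2-C$ points satisfy $1\le|z_j|^2\le Ck\log k$. Each contributes at least $c|z_j|^{-3/2}$ to the sum in (5.3). That sum is then at least $ck^{1/4}(\log k)^{-3/4}$, which is impossible for large $k$.

If $\dim X^-=1$, identify $X^-$ with $\mathbb R$ and take $z_j^0=3j$. Then $|z|^2\le Ck^3$. With $-\beta$ the negative eigenvalue of $\hat{\mathsf B}$, the equations are
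$$
\beta z_j=2\sum_{l\ne j}\tau_j\tau_l(z_j-z_l)^{-3}.
$$
In particular $\sum z_j=0$. Summing over $z_j>z_i$, and using the separation of the points, we obtain
$$
ck^2-C\le\beta\sum_{z_j>z_i}z_j=2\sum_{z_l\le z_i<z_j}\frac{\tau_j\tau_l}{(z_j-z_l)^3}.
$$
By (5.3), the terms with $l=i$ have a bounded sum. For $z_l<z_i<z_j$ we have
$$
(z_j-z_l)^{-3}\le2|z|\,(z_j-z_i)^{-2}(z_i-z_l)^{-2}.
$$
So, by (5.3) again, the remaining terms sum to at most $C|z|\le Ck^{3/2}$. This is also impossible for large $k$.

*Step 4: perturbation.* Fix such a $k$. Then $\tilde\Phi-\Phi$ is constant near $\mathcal K$. Let $\vartheta\in C_c^\infty(\mathcal O)$ equal $1$ near $\mathcal K$. Put $\tilde\Phi_n=\tilde\Phi+\vartheta(\Phi_n-\Phi)$, with the last term extended evenly in each $\tau_i$. The corresponding minimax levels tend to $\mathfrak m$.

Replacing each $\tau_i$ by $|\tau_i|$ does not increase $\tilde\Phi_n$. So almost optimal maps can be taken with values in $\{\tau\ge0\}$. The minimax principle [Wi, Theorem 2.8] gives a Palais–Smale sequence whose distance from the images of these maps tends to $0$. It is bounded by Step 1, since $\tilde\Phi_n=\tilde\Phi$ outside a compact set.

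Thus $\tilde\Phi_n$ has a critical point with $\tau\ge0$ at its minimax level. By Step 1, these points approach $\mathcal K$ as $n\to\infty$. For large $n$ they are critical points of $\Phi_n$. ∎

## 6. Two non-existence results

In both proofs we argue by contradiction, and $u$ is the bubbling sequence given by Lemma 2.3.

**Proposition 6.1.** *If $N\ge5$, $a(Q_0)<0$ and $\Lambda(Q_0)<0$, then $Q_0$ is not a concentration point.*

**Proof.** Let $\delta_1=\delta$. Move the center $Q$ of the chart so that $y_1=0$. The change of chart preserves $t$ and tends to the identity in $C^1$, so $u$ is still a bubbling sequence.

Choose $\beta\in(\frac12,\frac23)$ different from all limits of $\log|x_i-x_1|/\log\delta$, and put $r=\delta^\beta$. Then each $|x_i-x_1|/r$ tends to $0$ or to $\infty$. Since $N\ge5$,
$$
r^2+(\delta/r)^{2\gamma}=o(\delta).
$$
Let $\mathcal B=B_r(x_1)$ and $\ell=\delta+\max\{|t_i|:x_i\in\mathcal B\}$. We apply (2.2) on $\mathcal B$ with $z=(\bar y,0)$, where $\bar y$ is defined by $\int_{\mathcal B}(y-\bar y)|\nabla u|^2=0$.

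The $u^2$ volume term is nonnegative. By (2.7), the boundary term is $O((1+\ell/r)(\delta/r)^{2\gamma})=o(\ell)$.

In $\mathcal B$ we have $\partial_y\mathcal L[u]=\frac12b(Q)|\nabla u|^2+O(r+\ell)e[u]$. By the choice of $\bar y$,
$$
\int_{\mathcal B}(y-\bar y)\cdot\partial_y\mathcal L[u]=O(r^2+r\ell)=o(\ell).
$$

It remains to consider $t\,\partial_t\mathcal L[u]=|t|(\mathcal L_1[u]+o(1)e[u])$. On $\mathcal B\cap\{\rho\le L\delta\}$ we have $|t|\le(L+1)\ell$. On the rest of $\mathcal B$, (2.7) gives $\int|t|e[u]\le C\ell/L$, and the same holds for the bubbles. Moreover $\mathcal L_1[u]-\sum_{x_i\in\mathcal B}\mathcal L_1[U_i]\to0$ in $L^1(\mathcal B)$. Since $L$ is arbitrary, (2.6) gives
$$
\int_{\mathcal B}t\,\partial_t\mathcal L[u]=\frac12\sum_{x_i\in\mathcal B}\big(|\Lambda|T(\delta_i,r)+S|a||t_i|\big)+o(\ell)\ge c\ell .
$$
This contradicts (2.2), whose left side is zero. ∎

The next result includes the case $\Lambda(Q_0)=0$. There an error $o(\delta)$ is too large, so we need a quantitative decomposition.

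**Proposition 6.2.** *Let $N\ge3$, and let $Q_0$ be a non-degenerate local minimum of $\Gamma$ with $a(Q_0)<0$ and $\Lambda(Q_0)\le0$. Then $Q_0$ is not a concentration point.*

**Proof.** Take $Q=Q_0$ and $v=\chi(x/4r_0)u$. Among nearby symmetric configurations, choose one which minimizes $\|\nabla(v-\sigma_0)\|_2$. It is still admissible. By minimality and evenness, $\phi=v-\sigma_0$ is orthogonal in $D^{1,2}$ to all $\zeta_i$ and $\partial_lU_i$. Put
$$
\mathcal R=M+\sum_i\big(|y_i|^2+|t_i|+|\Lambda|T(\delta_i,r_0)\big).
$$

For a weight $\varpi$, write $[\varpi]=\sum_i(\|\varpi\sqrt{e_i}\|_2+\|\varpi U_i^p\|_{q_*})$, with norms taken on $B_{4r_0}$. By (2.4) and (2.5),
$$
\begin{gathered}[\,|x|\,]^2=O(\mathcal R),\qquad[\,|t|+|x|^2\,]^2=o(\mathcal R),\\ \int_{B_{4r_0}}|x|\big(\sqrt{e_ie_j}+U_i^pU_j\big)=o(\eta+M)\quad(i\ne j).\end{gathered}\tag{6.1}
$$
For the last estimate, note that the integrand is $O(\delta^{2\gamma})$ outside any fixed ball about $0$.

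*Step 1: $\eta+\|\nabla\phi\|_2^2\le C\mathcal R$.* We have
$$
\Theta:=-\Delta v-v^p=\operatorname{div}((A-I)\nabla v)+(K-1)v^p-\mu^{-2}Wv+O(\delta^\gamma)\mathbf 1_{\{2r_0\le|x|\le4r_0\}}.
$$
By (2.9), $\|\Theta\|_*^2\le C\mathcal R$. The equation for $\phi$ is
$$
-\Delta\phi-p\sigma_0^{p-1}\phi=\Theta+R+\mathcal N,\qquad\mathcal N=v^p-\sigma_0^p-p\sigma_0^{p-1}\phi .
$$
Since $\|\mathcal N\|_{q_*}=o(\|\nabla\phi\|_2)$, Lemma 3.1 and (2.4) give
$$
\|\nabla\phi\|_2^2\le C\mathcal R+o(\eta).
$$

Test the equation for $\phi$ with $\zeta_i$. We use $-\Delta\zeta_i=pU_i^{p-1}\zeta_i$ and the inequalities
$$
(\sigma_0^{p-1}-U_i^{p-1})U_i\le R,\qquad|\mathcal N|\sigma_0\le C(\sigma_0^{p-1}\phi^2+|\phi|^{p+1}).
$$
The result is
$$
\int R\zeta_i=-\langle\Theta,\zeta_i\rangle+O(\mathcal R)+o(\eta).
$$

The last two terms of $\Theta$ contribute $O(M)$ to $\langle\Theta,\zeta_i\rangle$. For the $\mu^{-2}$ term, this follows from (2.9), using the Cauchy–Schwarz inequality on $B_\mu(x_i)$ and Hölder's inequality outside it.

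In the first two terms, (6.1) allows us to replace $v$ by $U_i$, with error $O(\mathcal R)+o(\eta)$. Since $b(Q_0)=0$,
$$
A-I=|t-t_i|\,\partial_tA(0^+)+O(|t_i|+|x|^2),
$$
and similarly for $K$. Up to $O(\mathcal R)$, what remains is $-\delta_i\partial_{\delta_i}\int_{B_{r_0}}|t|\mathcal L_1[U^{\delta_i}]$. This is $O(\mathcal R)$ by Lemma 2.2. Hence (2.4) gives
$$
\sum_{j\ne i}\delta_i\partial_{\delta_i}\eta_{ij}=O(\mathcal R)+o(\eta)\qquad\text{for every }i.
$$

Order the bubbles so that $\delta_1\ge\dots\ge\delta_k$. For $i<j$, direct differentiation shows that
$$
\delta_j\partial_{\delta_j}\eta_{ij}\ge\tfrac\gamma2\eta_{ij},\qquad(\delta_i\partial_{\delta_i}+\delta_j\partial_{\delta_j})\eta_{ij}\ge0 .
$$
Multiplying the $i$-th relation by $2^i$ and adding, we get $\eta\le C\mathcal R$. This completes Step 1.

*Step 2: the contradiction.* Apply (2.2) on $B_{2r_0}$ with $z=0$. The boundary term is $O(\delta^{2\gamma})=o(M)$. By (2.9), the $u^2$ volume term is at least $cM$.

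The coefficients of $x\cdot\partial_x\mathcal L$ are $O(|t|+|x|^2)$. We have $\int(|t|+|x|^2)e[\phi]=o(\mathcal R)$ on $B_{2r_0}$, by Step 1 and because $e[\phi]=O(\delta^{2\gamma})$ away from $0$. So (6.1) and Step 1 give
$$
\int_{B_{2r_0}}x\cdot\partial_x\mathcal L[u]=\sum_i\int_{B_{2r_0}}x\cdot\partial_x\mathcal L[U_i]+o(\mathcal R).
$$

The coefficients of $x\cdot\partial_x\mathcal L-|t|\mathcal L_1$ have gradient $O(|x|)$. Freezing them at $x_i$ costs at most $C\int\rho_i(|x_i|+\rho_i)e_i$, which is $o(\mathcal R)$ by (2.5). By Lemma 2.2, the frozen expression integrates to $\frac S2\mathsf By_i\cdot y_i+o(\mathcal R)$.

Using (2.6) for the term $|t|\mathcal L_1$, we conclude that
$$
0\ge cM+\frac12\sum_i\big(S\,\mathsf By_i\cdot y_i+S|a||t_i|+|\Lambda|T(\delta_i,r_0)\big)-o(\mathcal R).
$$
Since $\mathsf B$ is positive definite, the right side is at least $c'\mathcal R>0$, a contradiction. ∎

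## 7. Proofs of Theorems 1.1 and 1.2

**Proof of Theorem 1.2.** Part (b) follows from Lemma 2.1 and Proposition 6.1. For (a), fix a small neighborhood $D$ of $Q_0$ in $\partial\Omega$ with $\deg(b,D,0)\ne0$.

*The case $\Lambda(Q_0)>0$.* We may assume that $\Lambda>0$ on $\overline D$. Take $Q\in\overline D$, $k=1$, $x_1=0$, $r=\mu$ and $\delta\in[\delta_-,\delta_+]$, where
$$
\delta_-=e^{-1/\varepsilon^2},\qquad\delta_+=\varepsilon^3\ \ (N=3),\qquad\delta_+=\varepsilon^{7/4}\ \ (N\ge4).
$$
Then $r^{-1}(\delta/r)^{2\gamma}\to0$. Proposition 5.1 gives, uniformly in the parameters,
$$
P_1'=\tfrac S2b(Q)+o(1),\qquad P_1^0=(1+o(1))M_1-\tfrac12(\Lambda(Q)+o(1))T(\delta,\mu).
$$
The quotient $M_1/T(\delta,\mu)$ tends to $0$ at $\delta_-$ and to $\infty$ at $\delta_+$. So $P_1^0$ has opposite signs on these two faces. A linear homotopy to a product map shows that $(P_1',P_1^0)$ has nonzero degree on $D\times(\delta_-,\delta_+)$. Lemma 4.1 provides a solution.

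*The case $a(Q_0)>0$.* We may assume that $a>0$ on $\overline D$. Take $Q\in\overline D$ and two mirror bubbles, with
$$
x_{1,2}=(0,\pm d/2),\qquad\delta^{2\gamma}=s\,d^{N-1},\qquad r=d/3,\qquad d=\mu^\theta .
$$
Here $\theta\in[1,2]$, and $s$ lies in a fixed interval $[s_-,s_+]\subset(0,\infty)$. Then $(\delta/r)^{2\gamma}\asymp d$ and $T(\delta,r)=o(d)$. With $\kappa=d/\mu\in(0,1]$, Proposition 5.1 gives
$$
P_1=\Big(\tfrac S2b(Q),\ -\tfrac S2a(Q)+c_Ns|G_\kappa'(1)|\Big)+o(1),
$$
$$
P_1^0=(1+o(1))M_1-\gamma c_Ns\,G_\kappa(1)\,d+o(d).
$$
The factor $|G_\kappa'(1)|$ stays between two positive constants. We can therefore fix $s_\pm$ so that the last component of $P_1$ is negative at $s_-$ and positive at $s_+$.

At $\theta=2$ we have $M_1=o(d)$, so $P_1^0<0$. At $\theta=1$ we have $P_1^0>0$. Indeed, $M_1/d\to\infty$ if $N\ge4$, while $P_1^0=\frac{c_N}2sd\,(1-e^{-1}+o(1))$ if $N=3$.

Thus $(P_1,P_1^0)$ has nonzero degree on $D\times(s_-,s_+)\times(1,2)$, and Lemma 4.1 again provides a solution.

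In both cases the solutions exist for all $\varepsilon<\varepsilon_0(D)$. Let $D$ shrink to $Q_0$ sufficiently slowly as $\varepsilon\to0$. By (4.1), $u^{p+1}dx$ converges on $\overline\Omega$ to $\frac S2\boldsymbol\delta_{Q_0}$ in the first case and to $S\boldsymbol\delta_{Q_0}$ in the second. This gives the stated masses. ∎

**Proof of Theorem 1.1.** Part (a) follows from [P, Theorem 1.1] and Lemma 2.1.

In (b), conditions (i) and (ii) are sufficient by Theorem 1.2(a). Suppose that (iii) holds and (i) fails. By Lemma 5.2 and Proposition 5.3, $\mathcal A$ has a critical point in a fixed compact subset of $\mathcal O$ for all small $\varepsilon$. Lemma 4.1 then gives solutions concentrating at $Q_0$ with mass $\frac k2S\Gamma(Q_0)$.

Conversely, suppose that (i), (ii) and (iii) all fail. Then $a(Q_0)<0$ and $\Lambda(Q_0)\le0$. If $Q_0$ is a local minimum, Proposition 6.2 excludes concentration. Otherwise $N\ge5$ and $\Lambda(Q_0)<0$, and Proposition 6.1 excludes it. ∎
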